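\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}

\title{Local Causal Effects and Efficient Estimation in Structural Mean Models with General Links, Instruments and Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Structural mean models (SMMs) are usually identified by assuming that the instrument does not modify the causal effect. If this fails but selection is monotonic, additive and multiplicative SMMs are known to estimate weighted averages of local effects, whereas the logistic SMM has had no such interpretation. We determine what can be guaranteed for each smooth link, allowing arbitrary instruments and covariates. For a binary exposure, the SMM always gives an average of local effects if and only if the inverse link has a log-linear derivative. It always gives an average of local effects shrunk towards the null if and only if that derivative is log-concave, as it is for the logistic and probit links. For links on the unit interval, it always respects a common sign of the local effects if and only if the inverse link is bi-log-concave. For general ordered exposures, only the first class respects even the sign. We show that the generalised method of moments can break the guarantee for the logistic SMM, and we correct its first-order condition. The resulting estimator is semiparametrically efficient if the SMM holds and retains the guarantee for its link if selection is monotonic. These two properties are incompatible if selection is only monotonic in each instrument separately.
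\end{abstract}

\section{Introduction}

Structural mean models (SMMs) use instrumental variables to estimate the effect of an exposure on those who receive it. The additive and multiplicative models were developed by Robins (1994), and the logistic model by Vansteelandt and Goetghebeur (2003) and Robins and Rotnitzky (2004). All three are normally identified by assuming no effect modification by the instrument (NEM). This assumption is hard to defend, and so it matters what an SMM estimates without it; see Hern\'an and Robins (2006) and Clarke and Windmeijer (2010).

For the additive SMM, the answer under monotonic selection is a weighted average of local, or complier, effects; see Imbens and Angrist (1994), Angrist and Imbens (1995) and Angrist, Graddy and Imbens (2000). With one binary instrument, the multiplicative SMM identifies the local risk ratio; see Angrist (2001). Clarke, Palmer and Windmeijer (2015) treated multiple instruments by the generalised method of moments (GMM), and their estimators are implemented in current software (Palmer, Vitt and Sanderson, 2026). They obtained two results for discrete instruments without continuous covariates. First, two-step GMM is semiparametrically efficient if the SMM holds. Second, if NEM fails, one-step GMM for the multiplicative SMM estimates a weighted average of local risk ratios, given a binary exposure and two ordering conditions. For the logistic SMM, the available result is the negative one of Clarke and Windmeijer (2010), that it does not identify the local odds ratio. Its estimating equation can also have several solutions or none; see Vansteelandt et al.\ (2011).

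In this paper we extend the second result of Clarke, Palmer and Windmeijer (2015) to a classification of all smooth links, with arbitrary instruments and covariates (Theorems~\ref{th1} and~\ref{th2}). For a binary exposure, the logistic SMM turns out to have a local interpretation after all: it gives a weighted average of local log odds ratios, each multiplied by a factor in $(0,1]$. For an exposure with three levels, it can have the wrong sign. We then show that efficiency and the local interpretation can be obtained from a single estimator (Theorem~\ref{th3}). GMM does not achieve this for the logistic SMM, but a quadratic correction to its first-order condition does.

Two of our three conditions on the link appear in the study of omitted covariates in randomised experiments, where a linear or concave reciprocal derivative of the link gives no bias or attenuation, respectively; see Gail, Wieand and Piantadosi (1984) and Neuhaus and Jewell (1993). The third is the bi-log-concavity of D\"umbgen, Kolesnyk and Wilke (2017). What is new here is that they characterise the behaviour of SMMs. For linear models, Chen, Chen and Lewis (2020) note that optimal instruments give convex weights, while Andrews (2019) and Chow and Kasahara (2026) describe how the GMM weight matrix determines the estimand.

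Section~\ref{s2} sets out the models and estimating equations, and Section~\ref{s3} contains the classification. We examine GMM in Section~\ref{s4}, construct the efficient estimator in Section~\ref{s5}, and conclude in Section~\ref{s6}. The large-sample arguments are in the Appendix.

\section{Structural Mean Models}\label{s2}

\subsection{The Basic Setup}

We observe $n$ independent copies of an outcome $Y$, an exposure $X\in[0,M]$ and $W=(Z,C)$, where the instruments $Z$ and covariates $C$ are arbitrary random vectors. The link $h$ maps an open interval $J$ onto $\mathbb{R}$ and is twice continuously differentiable with $h'>0$. Write
\[
s(u)=1/h'(u),\qquad T_t(u)=h^{-1}\{h(u)-t\},
\]
so that $\partial_tT_t(u)=-s\{T_t(u)\}$ and $T_t'(u)=s\{T_t(u)\}/s(u)$. We assume that $\mu=\mu(X,W)=E(Y|X,W)$ lies in a compact interval $J_0\subset J$.

Let $Y_x$ be the potential outcome at exposure $x$. Under NEM, the SMM is
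\[
h\{E(Y|X,W)\}-h\{E(Y_0|X,W)\}=\psi_0X.
\]
Define
\[
H_\psi(W)=E\{T_{\psi X}(\mu)|W\},\qquad D_\psi(W)=-\partial_\psi H_\psi(W),\qquad
U_\psi=T_{\psi X}(\mu)+T'_{\psi X}(\mu)(Y-\mu),
\]
and note that $E(U_\psi|W)=H_\psi(W)$. If $E(Y_0|W)=E(Y_0|C)$, then the SMM implies
\begin{equation}\label{smm}
H_{\psi_0}(W)=\alpha(C)\quad\text{for some function }\alpha.
\end{equation}
Efficiency will always refer to the model defined by (\ref{smm}).

\subsection{Monotonic Selection}

We call a population \emph{monotonic} if there is a latent variable $V$ for which the following conditions hold. NEM is not among them.
\begin{enumerate}
\item[(i)] $Z$ is independent of $V$ given $C$, and $X=X_Z$, where the potential exposure $X_z$ is a function of $(z,V,C)$.
\item[(ii)] $E(Y|V,W)=y_X$, where $y_x=E(Y_x|V,C)\in J_0$.
\item[(iii)] For each value of $C$ and any $z,z'$, either $X_z\geq X_{z'}$ almost surely or $X_z\leq X_{z'}$ almost surely.
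\item[(iv)] $p(W)=E(X|W)$ is not a function of $C$ alone.
\end{enumerate}
The exposure either takes values in $\{0,1,\ldots,M\}$ or is continuous. In the second case we require $x\mapsto y_x$ to have a continuous derivative $\dot y_x$, bounded by a constant.

Let $Z'$ be an independent copy of $Z$ given $C$, put $W'=(Z',C)$, and write $\Delta F=F(W)-F(W')$ for any function $F$. A pair $(W,W')$ is \emph{increasing} if $\Delta p>0$. If $\Delta p=0$, then (iii) shows that the two instrument values produce the same exposures, so that $\Delta H_\psi=0$.

Fix an increasing pair with values $z,z',c$. Its compliers at level $x$ are the subjects with $C=c$ and $X_{z'}<x\leq X_z$. Let $q_x$ be their probability given $C=c$, and let $E_x$ denote the mean over them. Their \emph{local effect} is
\[
\lambda_x=h(E_xy_x)-h(E_xy_{x-1})\qquad\text{or}\qquad \lambda_x=E_x\dot y_x/s(E_xy_x),
\]
for integer and continuous exposures, respectively. For a binary exposure we drop the subscript, and $\lambda$ is the local average treatment effect, log risk ratio or log odds ratio under the three usual links. Let $\lambda_-$ and $\lambda_+$ be the essential infimum and supremum of the local effects, over increasing pairs and levels with $q_x>0$.

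\subsection{Estimating Equations}

Let $w(W)$ be a weight that is bounded above and away from zero. Write $\bar F(C)=E(wF|C)/E(w|C)$ and $\Omega=w(W)w(W')/E(w|C)$. For a bounded function $d(W)$, the population version of the usual estimating equation is
\begin{equation}\label{ee}
\Psi(\psi)=E\{w(d-\bar d)H_\psi\}=\tfrac12E(\Omega\,\Delta d\,\Delta H_\psi)=0,
\end{equation}
where the second expression follows by expanding the product. In a monotonic population,
\begin{equation}\label{pairs}
\Psi(\psi)=E\{\Omega\,\Delta d\,\Delta H_\psi\,I(\Delta p>0)\}.
\end{equation}
We call $d$ \emph{ordered} if $\Delta d\geq0$ on increasing pairs, with strict inequality on a subset of positive probability. The choice $d=p$ is always ordered. With one binary instrument and no covariates, (\ref{ee}) reduces to $\Delta H_\psi=0$.

\section{Local Average Treatment Effects}\label{s3}

\subsection{Three Classes of Link}

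The behaviour of the SMM is governed by the tangent lines of $s$,
\[
L(u,v)=s(u)+s'(u)(v-u).
\]
Define $\cL_1\subset\cL_2\subset\cL_3$ as the classes of links for which, for all $u,v\in J$,
\[
\cL_1:\ L(u,v)=s(v),\qquad \cL_2:\ L(u,v)\geq s(v),\qquad \cL_3:\ L(u,v)\geq0 .
\]
We match them with the intervals
\[
\Lambda_1=[\lambda_-,\lambda_+],\qquad
\Lambda_2=\{cl:0\leq c\leq1,\ l\in\Lambda_1\},\qquad
\Lambda_3=\{cl:c\geq0,\ l\in\Lambda_1\}.
\]
Thus a point of $\Lambda_1$ lies within the range of the local effects, a point of $\Lambda_2$ may be shrunk towards the null, and a point of $\Lambda_3$ does not contradict a sign that the local effects share.

Put $G=h^{-1}$, so that $s'\{G(\eta)\}=(\log G')'(\eta)$. Then $h\in\cL_1$ if and only if $G'$ is log-linear, which gives the identity and log links up to affine changes of scale. Likewise, $h\in\cL_2$ if and only if $G'$ is log-concave, which includes the logistic, probit and complementary log-log links. If $J=(0,1)$, then $h\in\cL_3$ if and only if $L(u,0)\geq0$ and $L(u,1)\geq0$ for all $u$. These inequalities say that $\log G$ and $\log(1-G)$ are concave, that is, $G$ is bi-log-concave. The Cauchy link is therefore outside $\cL_3$. A link in $\cL_3\setminus\cL_2$ is obtained by adding to $s(u)=u(1-u)$ a compactly supported perturbation that is small in $C^1$ but destroys concavity.

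\subsection{Binary Exposure}

\begin{theorem}\label{th1}
For each $j=1,2,3$, the following are equivalent.
\begin{enumerate}
\item[(a)] $h\in\cL_j$.
\item[(b)] In every monotonic population with a binary exposure, for every weight $w$ and ordered $d$, every solution of (\ref{ee}) lies in $\Lambda_j$.
\end{enumerate}
If $h\in\cL_2$, then (\ref{ee}) has a solution, and every solution has the form
\begin{equation}\label{avg}
\psi=E(\tau\kappa\lambda)/E(\tau).
\end{equation}
Here $\tau\geq0$ and $\kappa\in(0,1]$ are functions of the increasing pair, and $\kappa=1$ if $h\in\cL_1$.
\end{theorem}

We first study a single increasing pair. Let $q=\Delta p$, and let $m_0$ and $m_1$ be the complier means of $Y_0$ and $Y_1$. Let $a=p(W')$ be the proportion exposed under both instrument values, and let $u$ be their mean of $Y_1$, chosen arbitrarily in $J_0$ if $a=0$. Since $H_\psi=E\{Y(1-X)|W\}+pT_\psi\{\mu(1,W)\}$, we have
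\begin{equation}\label{nu}
\Delta H_\psi=q\{\nu(\psi)-m_0\},\qquad
\nu(\psi)=\frac1q\left\{(a+q)T_\psi\!\left(\frac{au+qm_1}{a+q}\right)-aT_\psi(u)\right\}.
\end{equation}
Note that $\nu(0)=m_1$, although $\nu(\psi)$ need not stay in $J$.

For fixed $\psi$, define $u_r=\{aT_\psi(u)+r\nu(\psi)\}/(a+r)$ for $0<r\leq q$. These points lie between the two values of $T_\psi$ in (\ref{nu}), and hence in $T_\psi(J_0)$. The derivative of $(a+r)s(u_r)$ in $r$ is $L\{u_r,\nu(\psi)\}$. Differentiating (\ref{nu}) therefore gives the identity on which the results rest:
\begin{equation}\label{key}
\Delta D_\psi=-q\nu'(\psi)=(a+q)s(u_q)-as\{T_\psi(u)\}=\int_0^qL\{u_r,\nu(\psi)\}\,dr .
\end{equation}

\begin{lemma}\label{l1}
If $h\in\cL_3$, then $\nu(\psi)-m_1$ has the sign of $-\psi$, and $\Delta H_\psi$ has at most one zero. If $h\in\cL_2$, then $\Delta H_\psi$ has the sign of $\kappa\lambda-\psi$ for some $\kappa\in(0,1]$, with $\kappa=1$ if $h\in\cL_1$.
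\end{lemma}

\begin{proof}
Let $h\in\cL_3$. The affine function $L(u,\cdot)$ is nonnegative on the open interval $J$ and positive at $u$, so it is positive throughout $J$. By (\ref{key}), $\nu'(\psi)<0$ whenever $\nu(\psi)\in J$. Hence $\nu$ meets each level in $J$ at most once, and crosses it downwards. Applying this to the levels $m_1$ and $m_0$ proves the first statement.

If $h\in\cL_2$, then (\ref{key}) gives $(h\circ\nu)'\leq-1$ whenever $\nu\in J$, with equality if $h\in\cL_1$. Suppose that $\lambda=h(m_1)-h(m_0)>0$. As $\psi$ increases from zero, $\nu$ stays in $(m_0,m_1]$ until it reaches $m_0$, and meanwhile $h\{\nu(\psi)\}\leq h(m_1)-\psi$. It therefore reaches $m_0$ at a point of $(0,\lambda]$, and this point is $\lambda$ if $h\in\cL_1$. The case $\lambda<0$ follows in the same way by letting $\psi$ decrease. If $\lambda=0$, take $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
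Let $h\in\cL_j$. By Lemma~\ref{l1}, on almost every increasing pair, $\Delta H_\psi$ is positive if $\psi$ is to the left of $\Lambda_j$ and negative if it is to the right. By (\ref{pairs}), the same is true of $\Psi(\psi)$, which proves (b). For $j\leq2$ the interval $\Lambda_j$ is bounded, so a solution exists by continuity. Given a solution $\psi$, set
\[
\tau=\Omega\,\Delta d\,I(\Delta p>0)\,\frac{\Delta H_\psi}{\kappa\lambda-\psi},
\]
reading the ratio as $\Delta D_\psi$ if its denominator vanishes. The ratio is positive by Lemma~\ref{l1} and (\ref{key}), and bounded by the mean value theorem. Then $E\{\tau(\kappa\lambda-\psi)\}=0$ is (\ref{avg}).

Conversely, suppose that $u,v\in J$ violate the condition defining $\cL_j$. Take a binary instrument, no covariates, $a=1/2$, mean $u$ among the always exposed, and $m_1=v$. By (\ref{key}), $-\nu'(0)\to L(u,v)$ as $q\to0$. For a small $\psi\neq0$, choose $m_0=\nu(\psi)\in J$. This $\psi$ solves (\ref{ee}), and
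\[
\frac{\lambda}{\psi}=\frac{h(v)-h\{\nu(\psi)\}}{\psi}\longrightarrow\frac{L(u,v)}{s(v)}
\]
as first $\psi\to0$ and then $q\to0$. We can thus arrange that $\lambda/\psi\neq1$, $\lambda/\psi<1$ or $\lambda/\psi<0$, according as $j=1$, $2$ or $3$. In each case $\psi\notin\Lambda_j$.
\end{proof}

These counterexamples do not depend on the choice of estimator. If the always exposed are given the exposure-free mean $T_\psi(u)$, then the observed distribution is unchanged and the SMM holds with $\psi_0=\psi$. When $J=(0,1)$, they can all be realised with a binary outcome.

For the logistic link, $L(u,v)=s(v)+(u-v)^2$. It follows from (\ref{key}) that a nonzero local odds ratio effect is recovered exactly if and only if $a=0$ or $u=m_1$. Moreover, as $m_0\to m_1$,
\[
\kappa\longrightarrow\frac{m_1(1-m_1)}{m_1(1-m_1)+a(u-m_1)^2/(a+q)} .
\]
This limit takes every value in $(0,1]$, so the range given for $\kappa$ is sharp. Lemma~\ref{l1} also shows that, for a binary instrument and exposure, the population equation of the logistic SMM has exactly one solution under monotonicity.

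\subsection{Ordered and Continuous Exposure}

\begin{theorem}\label{th2}
If $h\in\cL_1$, then in every monotonic population, for every $w$ and ordered $d$, equation (\ref{ee}) has a solution, and every solution is a weighted average of the local effects $\lambda_x$.

If $h\notin\cL_1$, then for some $M$ there is a monotonic population, with a binary instrument and exposure in $\{0,\ldots,M\}$, in which $\lambda_->0$ but (\ref{ee}) has a negative solution. If $J$ is bounded, one can take $M=2$.
\end{theorem}

\begin{proof}
Let $s$ be affine with slope $b$. Then $T_t$ is affine with slope $e^{-bt}$, so that $H_\psi(z,c)=E\{T_{\psi X_z}(y_{X_z})|C=c\}$. Summing or integrating the increments of $x\mapsto T_{\psi x}(y_x)$ from $X_{z'}$ to $X_z$ gives
\begin{equation}\label{acr}
\Delta H_\psi=\int q_x\delta_x(\psi)\,dx
\end{equation}
on an increasing pair, where the integral is a sum over $x=1,\ldots,M$ for an integer exposure. In the integer case,
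\[
\delta_x=T_{\psi x}(E_xy_x)-T_{\psi(x-1)}(E_xy_{x-1}),\qquad
-\partial_\psi\delta_x=s\{T_{\psi x}(E_xy_x)\}+b(x-1)\delta_x .
\]
In the continuous case,
\[
\delta_x=e^{-b\psi x}s(E_xy_x)(\lambda_x-\psi),\qquad
-\partial_\psi\delta_x=e^{-b\psi x}s(E_xy_x)+bx\delta_x .
\]
In both cases $\delta_x$ is a positive, bounded multiple of $\lambda_x-\psi$. Substituting (\ref{acr}) into (\ref{pairs}) proves the first statement, as in Theorem~\ref{th1}. We also record a consequence for later use. If $\psi\notin\Lambda_1$, the $\delta_x$ share a sign, and so
\begin{equation}\label{lower}
\Delta D_\psi+|b|M\,|\Delta H_\psi|>0 .
\end{equation}

Now let $h\notin\cL_1$, and choose $u,v$ with $L(u,v)\neq s(v)=L(v,v)$. Taking $(u_1,u_2)$ to be $(u,v)$ or $(v,u)$, and $M\geq2$ large, we obtain
\begin{equation}\label{gap}
(M-1)L(u_1,v)>ML(u_2,v).
\end{equation}
Let one third of the population stay at level $M-1$ with mean $u_1$, and one third stay at level $M$ with mean $u_2$. Let the instrument move a proportion $q$ from $M-1$ to $M$, raising their mean from $v-\varepsilon$ to $v$. The rest stay at level zero. Then
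\[
\Delta H_\psi=q[\nu_2(M\psi)-\nu_1\{(M-1)\psi\}],
\]
where $\nu_1$ and $\nu_2$ are given by (\ref{nu}) with $(a,u,m_1)$ equal to $(1/3,u_1,v-\varepsilon)$ and $(1/3,u_2,v)$. For $\varepsilon=0$ and small $q$, this function vanishes at zero and has a positive derivative there, by (\ref{key}) and (\ref{gap}). It is therefore negative at some $\psi_1<0$. For small $\varepsilon>0$ it remains negative at $\psi_1$, while $\Delta H_0=q\varepsilon>0$. Hence it has a negative zero, although the only local effect is positive.

Finally, let $J=(l,r)$ be bounded. Since $h$ is onto $\mathbb{R}$, we have $\liminf s=0$ at both endpoints. Thus $s(u)/(u-l)$ has a negative derivative at some $u_1$, which means that $L(u_1,l)>0$. Letting $v\to l$ along a sequence with $s(v)\to0$ gives (\ref{gap}) with $u_2=v$ and $M=2$.
\end{proof}

For the logistic SMM, every solution can have the wrong sign. Suppose that half of the population stays at exposure 1 with risk $9/10$. The other half is moved from 1 to 2, and its risk rises from $1/10$ to $1/8$, a local odds ratio of $9/7$. With $t=e^{-\psi}$, equation (\ref{ee}) is
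\[
\frac{2t}{1+t}=\frac{9t}{1+9t}+\frac{t^2}{7+t^2},\qquad\text{or}\qquad 17t^2-62t+49=0 .
\]
The two solutions correspond to odds ratios of about $0.86$ and $0.40$.

\section{The Generalised Method of Moments}\label{s4}

Consider a binary exposure, a discrete instrument coded by indicators, and no covariates. The GMM estimators of Clarke, Palmer and Windmeijer (2015) that we examine are those based on their equations (17) and (21), the latter with a saturated association model fitted first. In the basis of indicators of the values of $Z$, their weight matrices are diagonal. After $\alpha$ is profiled out, the population criterion is
\begin{equation}\label{Q}
Q(\psi)=E\{w(H_\psi-\bar H_\psi)^2\}.
\end{equation}
One-step GMM has $w=1$. Two-step GMM has $1/w=E\{(U_{\tilde\psi}-\tilde\alpha)^2|Z\}$, where $(\tilde\psi,\tilde\alpha)$ is the one-step limit. The first-order condition is (\ref{ee}) with $d=D_\psi$, and so the question is whether $D_\psi$ is ordered.

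\subsection{Multiplicative SMM}

If $h\in\cL_1$, then $\nu(\psi)=T_\psi(m_1)$ and $\Delta D_\psi=qs\{\nu(\psi)\}>0$ for every $\psi$. By Theorem~\ref{th1}, every stationary point of (\ref{Q}) is a weighted average of local effects, whatever the weight. The local interpretation therefore extends from one-step to two-step and iterated GMM. The two ordering conditions of Clarke, Palmer and Windmeijer (2015) are automatic in our setup, because $\Delta E(YX|Z)=qm_1$ and $\Delta E\{Y(X-1)|Z\}=qm_0$ are positive.

\subsection{Double-Logistic SMM}

For the logistic link, $\nu(\psi)$ can leave $J$, and then $\Delta D_\psi$ can be negative.

\begin{proposition}\label{p1}
There are monotonic populations with a binary exposure and outcome in which the limits of one-step and two-step GMM for the logistic SMM exceed $\lambda_+>0$.
\end{proposition}

\begin{proof}
Let $Z\in\{0,1,2\}$. Ten per cent of subjects are always exposed, with risk $9/10$. Thirty per cent are exposed if $Z\geq1$, which raises their risk from $1/2$ to $9/10$. Forty per cent are exposed if $Z=2$, which raises their risk from $1/82$ to $1/10$. The rest are never exposed. Both complier groups have odds ratio 9, and their union has odds ratio less than 3, so $\lambda_+=\log9$. At $\psi=\log 9$,
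\[
H_\psi(0)=H_\psi(1)>H_\psi(2),\qquad \{D_\psi(0),D_\psi(1),D_\psi(2)\}=(0.025,\,0.1,\,0.072).
\]
Put $v_z=w(z)P(Z=z)$, and let a star denote the $v$-weighted mean over $z=0,1$. Then
\[
Q(\psi)=\frac{v_0v_1}{v_0+v_1}\{H_\psi(1)-H_\psi(0)\}^2+\frac{v_2(v_0+v_1)}{v_0+v_1+v_2}\{H_\psi(2)-H_\psi^*\}^2 .
\]
If $v_1\geq2v_0$, then $D^*_{\log9}\geq0.075>D_{\log9}(2)$, and hence $Q'(\log9)<0$. The first term of $Q$ is proportional to $\{T_\psi(0.9)-0.5\}^2$. It is bounded away from zero outside any neighbourhood of $\log9$, and has a positive second derivative at that point. For small $v_2$, the minimum of $Q$ is therefore attained in a neighbourhood of $\log9$ on which $Q$ is strictly convex. The minimiser is unique and exceeds $\log 9$.

This covers one-step GMM. As $P(Z=2)\to0$, the one-step limit tends to $\{\log9,H_{\log9}(0)\}$. The two-step weights then tend to positive limits that do not depend on $P(Z=1)/P(Z=0)$. Choosing this ratio large, and then $P(Z=2)$ small, covers both estimators.
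\end{proof}

\section{Combining Multiple Instruments}\label{s5}

\subsection{A Corrected Estimating Equation}

We return to arbitrary instruments and covariates. Let $\Theta$ be a compact interval, and choose
\[
K\geq M\sup\{|s'(T_{\psi x}(u))|:u\in J_0,\ \psi\in\Theta,\ 0\leq x\leq M\}.
\]
One can take $K=M$ for the log and logistic links, and $K=0$ for the identity link. In (\ref{ee}), we replace $\Delta d$ by the antisymmetric kernel
\[
k_\psi(W,W')=\Delta D_\psi+K|\Delta H_\psi|\sgn(\Delta p).
\]
The resulting estimating function is
\begin{equation}\label{star}
\Psi^*(\psi)=\tfrac12E(\Omega k_\psi\Delta H_\psi)
=-\tfrac12Q'(\psi)+KE\{\Omega\,\Delta H_\psi|\Delta H_\psi|\,I(\Delta p>0)\}.
\end{equation}
The correction to the GMM first-order condition is of second order near a distribution satisfying (\ref{smm}). Away from such distributions, it is large enough to restore the ordering.

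To estimate $\Psi^*$ we use cross-fitting, as in Chernozhukov et al.\ (2018). Split the sample into halves, and for each half estimate the following from the other: the law $\pi$ of $Z$ given $C$, the law $\rho$ of $X$ given $W$, the regression $\mu$, and a weight. We require $\hat\rho$ to be supported on $[0,M]$, $\hat\mu$ to take values in $J_0$, and $\hat w$ to take values in a fixed compact subset of $(0,\infty)$. The intended $\hat w$ is the reciprocal of an estimate of $\var(U_\psi|W)$ at a preliminary value of $\psi$. Substitution gives $\hat p$, $\hat H_\psi$, $\hat D_\psi$, $\hat k_\psi$ and $\hat U_\psi$. With integrals taken over $Z'$, put
\[
\hat\alpha_\psi(C)=\frac{\int\hat w(W')\hat H_\psi(W')\,d\hat\pi}{\int\hat w(W')\,d\hat\pi},\qquad
\hat e_\psi(W)=\hat w(W)\frac{\int\hat w(W')\hat k_\psi(W,W')\,d\hat\pi}{\int\hat w(W')\,d\hat\pi}.
\]
Writing $P_n$ for the sample mean, define
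\[
\hat\Psi(\psi)=P_n\{\hat e_\psi(\hat U_\psi-\hat\alpha_\psi)\},\qquad
\hat Q(\psi)=P_n\{\hat w(\hat H_\psi-\hat\alpha_\psi)^2\}.
\]
The estimator $\hat\psi$ is the zero of $\hat\Psi$ in $\Theta$ with the smallest value of $\hat Q$. We take the leftmost in case of ties, and any point of $\Theta$ if there is no zero.

Let $\|\cdot\|$ be the $L^2$ norm under the true distribution, with the estimates held fixed, and let TV be total variation distance. The estimation errors are
\[
a_n=\|\mathrm{TV}(\hat\pi,\pi)\|,\qquad b_n=\|\mathrm{TV}(\hat\rho,\rho)\|+\|\hat\mu-\mu\| .
\]
Under (\ref{smm}), write $D=D_{\psi_0}$, $\xi=U_{\psi_0}-\alpha(C)$ and $\sigma^2=E(\xi^2|W)$. For the weight $w=\sigma^{-2}$, put
\[
e=\sigma^{-2}(D-\bar D),\qquad \cI=E(e^2\sigma^2)=E(eD).
\]

\begin{theorem}\label{th3}
Let $h\in\cL_j$, with a binary exposure if $j>1$.
\begin{enumerate}
\item[(a)] In every monotonic population, $\Psi^*$ is positive at the points of $\Theta$ to the left of $\Lambda_j$, and negative at those to the right.
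\end{enumerate}
Suppose also that $Y$ is bounded and that $a_n+b_n+\|\hat w-w\|=o_p(1)$ for some weight $w$.
\begin{enumerate}
\item[(b)] In every monotonic population and for every $\varepsilon>0$, with probability tending to one, all zeros of $\hat\Psi$ in $\Theta$ are within $\varepsilon$ of $\Lambda_j$. If $\Lambda_j$ lies in the interior of $\Theta$, a zero exists with probability tending to one.
\item[(c)] Whether or not selection is monotonic, suppose that (\ref{smm}) holds for exactly one $\psi_0\in\Theta$, and that this is an interior point. Suppose that $w=\sigma^{-2}$, $\cI>0$ and
\begin{equation}\label{rate}
a_n(a_n+b_n)+b_n^2=o_p(n^{-1/2}),
\end{equation}
where the term $b_n^2$ may be omitted if $h\in\cL_1$. Then
\begin{equation}\label{eff}
n^{1/2}(\hat\psi-\psi_0)=n^{1/2}P_n(e\xi)/\cI+o_p(1)\stackrel{d}{\longrightarrow}N(0,1/\cI),
\end{equation}
and $1/\cI$ is the semiparametric efficiency bound.
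\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
For a binary exposure, (\ref{key}) and (\ref{nu}) give, on an increasing pair,
\[
\Delta D_\psi=\int_0^qL(u_r,m_0)\,dr+\{\nu(\psi)-m_0\}\int_0^qs'(u_r)\,dr>-K|\Delta H_\psi| ,
\]
because $L(u_r,m_0)>0$. Thus $k_\psi>0$ for all $\psi\in\Theta$. For a general exposure and $h\in\cL_1$, (\ref{lower}) gives $k_\psi>0$ for $\psi\notin\Lambda_1$. In either case, $\Delta H_\psi$ is positive to the left of $\Lambda_j$ and negative to the right, by Lemma~\ref{l1} or (\ref{acr}). The claim follows from $\Psi^*(\psi)=E\{\Omega k_\psi\Delta H_\psi I(\Delta p>0)\}$.
\end{proof}

Parts (b) and (c) are proved in the Appendix. For a binary exposure and $h\in\cL_2$, the positivity of $k_\psi$ also gives the representation (\ref{avg}) for every zero of $\Psi^*$ in $\Theta$. No preliminary test of NEM is involved, and (a) holds exactly, however small the departure from NEM.

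If $X$ and $W$ take finitely many values, cell frequencies and truncated cell means satisfy (\ref{rate}). In general, errors of order $o_p(n^{-1/4})$ suffice. If $\pi$ is known and $h\in\cL_1$, consistency of the other estimates is enough. The bound itself is not new for the usual links; see Chamberlain (1987), Robins (1994) and Robins and Rotnitzky (2004).

\subsection{Monotonicity in Each Instrument}

With several genetic markers, one might prefer to assume only that each marker shifts exposure in one direction when the others are held fixed; see Mogstad, Torgovitsky and Walters (2021). Theorem~\ref{th3} has no counterpart under this weaker assumption, even for independent markers. The example below is in the spirit of the negative weights found for linear GMM by Chow and Kasahara (2026), and it applies to every efficient estimator.

\begin{proposition}\label{p2}
There are populations $P_\delta$, for small $\delta\geq0$, with two independent binary instruments and a binary exposure that is nondecreasing in each instrument, with the following properties. The average effect is nonnegative in every compliance type. The additive and multiplicative SMMs hold under $P_0$ with $\psi_0=0$. Every estimator satisfying (\ref{eff}) at $P_0$ has
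\[
n^{1/2}\hat\psi\stackrel{d}{\longrightarrow}N(-c/9,\,1/\cI)\qquad\text{under }P_{c/\sqrt n},\text{ for each }c>0 .
\]
\end{proposition}

\begin{proof}
Let $Z$ be uniform on $\{0,1\}^2$. Let $X_z$ equal $z_1$, $z_2$, $\max(z_1,z_2)$ or $\min(z_1,z_2)$, with probabilities $0.6$, $0.2$, $0.1$ and $0.1$. Under $P_0$, the potential outcomes in each type are positive and finitely supported, with mean 1. Their variance is 1, except that $Y_0$ in the third type and $Y_1$ in the fourth have variance 41. For both links, $\xi=Y-1$ and $D=p$. At $z=00,10,01,11$, respectively,
\[
D=(0,\,0.7,\,0.3,\,1),\qquad\sigma^2=(5,1,1,5),\qquad e=(-0.1,\,0.2,\,-0.2,\,0.1),
\]
and $\cI=0.045$. To obtain $P_\delta$, multiply the probability function of $Y_1$ in the second type by $1+\delta(y-1)$. This raises its mean by $\delta$, and so
\[
E_\delta(e\xi)=\tfrac14(0.2\,\delta)(-0.2+0.1)=-\cI\delta/9 .
\]
Le Cam's third lemma (van der Vaart, 1998, Example 6.7) gives the stated limit.
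\end{proof}

For large $c$, an efficient estimator is thus negative with limiting probability close to one, although no compliance type has a negative average effect.

\section{Discussion}\label{s6}

The link determines how much of an SMM analysis survives the failure of NEM. Additive and multiplicative SMMs give averages of local effects for binary, ordered and continuous exposures. Logistic and probit SMMs give attenuated averages for a binary exposure, and carry no guarantee of sign once there is a third level. The attenuation belongs to the model, so no choice of estimating equation removes it. By contrast, the overshooting of GMM in Proposition~\ref{p1} can be removed without any loss of asymptotic efficiency, and with continuous instruments and covariates.

Our results have two limitations. Efficiency with continuous variables is proved under the rate condition (\ref{rate}), which needs smoothness or a model for the auxiliary regressions. Also, when (\ref{smm}) fails, we locate the solutions of the estimating equation but do not derive their sampling distribution. The variance $1/\cI$ should not be used in that case.

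\appendix
\section*{Appendix: Proof of Theorem \ref{th3}(b) and (c)}

We work with one half of the sample, conditionally on the other, and average the two resulting expansions. Let $P$ denote expectation over a new observation, and let $B$ be a nonrandom constant that may change from line to line. The functions $\hat e_\psi$, $\hat U_\psi$, $\hat H_\psi$, $\hat D_\psi$ and $\hat\alpha_\psi$ are bounded by $B$ and are $B$-Lipschitz in $\psi\in\Theta$. Hence so is $F_\psi=\hat e_\psi(\hat U_\psi-\hat\alpha_\psi)$. For each $\psi$, the errors in $\hat p$, $\hat H_\psi$, $\hat D_\psi$ and $\hat U_\psi$ have norm at most $Bb_n$.

\subsection*{Two Preliminary Bounds}

Put $R_n(\psi)=(P_n-P)F_\psi$. By the Cauchy--Schwarz inequality,
\[
|R_n(\psi)-R_n(\psi_1)|^2\leq|\psi-\psi_1|\int_\Theta\{(P_n-P)\partial_tF_t\}^2\,dt .
\]
The integral has conditional mean at most $B/n$. Uniformly in $\psi,\psi_1\in\Theta$, therefore,
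\begin{equation}\label{A1}
R_n(\psi)-R_n(\psi_1)=O_p(n^{-1/2})|\psi-\psi_1|^{1/2}.
\end{equation}
In particular, $\sup_\psi|R_n(\psi)|=O_p(n^{-1/2})$. Next, Taylor expansion of $T_{\psi X}(\mu)$ about $\hat\mu$ gives
\begin{equation}\label{A2}
|E(\hat U_\psi|W)-H_\psi(W)|\leq B\,E\{(\hat\mu-\mu)^2|W\}.
\end{equation}
The left side is zero if $h\in\cL_1$, since $T_t$ is then affine.

\subsection*{Monotonic Populations}

Fix $\psi$. On pairs with $\Delta p\neq0$, the sign of $\Delta\hat p$ converges in probability to that of $\Delta p$. On pairs with $\Delta p=0$, this sign is multiplied by $|\Delta\hat H_\psi|$, which converges to $|\Delta H_\psi|=0$. By boundedness, $\hat k_\psi\to k_\psi$ in $L^2$, in probability. Replacing $\hat\pi$ by $\pi$ costs at most $Ba_n$ in norm. Hence $\hat\alpha_\psi\to\bar H_\psi$ and
\[
\hat e_\psi\to e_\psi=w(W)E\{w(W')k_\psi(W,W')|W\}/E(w|C)
\]
in the same sense. Antisymmetry gives $E(e_\psi|C)=0$ and $E(e_\psi H_\psi)=\Psi^*(\psi)$. With (\ref{A1}) and (\ref{A2}), this shows that $\hat\Psi(\psi)\to\Psi^*(\psi)$ in probability. The convergence is uniform on $\Theta$ by the Lipschitz bound.

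By (a), the continuous function $\Psi^*$ is bounded away from zero on the points of $\Theta$ at distance at least $\varepsilon$ from $\Lambda_j$. If $\Lambda_j$ is interior to $\Theta$, it also has opposite signs at the two endpoints. This proves (b).

\subsection*{Correctly Specified Models}

Under (\ref{smm}), $\Delta H_{\psi_0}=0$, so $\hat k_{\psi_0}\to\Delta D$ regardless of the sign of $\Delta\hat p$. It follows that
\[
\|\hat e_\psi-e\|\leq B|\psi-\psi_0|+o_p(1),\qquad \|F_{\psi_0}-e\xi\|=o_p(1).
\]
Chebyshev's inequality then gives $R_n(\psi_0)=P_n(e\xi)+o_p(n^{-1/2})$. By (\ref{A2}),
\[
PF_\psi=P\{\hat e_\psi(H_\psi-H_{\psi_0})\}+P\{\hat e_\psi(\alpha-\hat\alpha_\psi)\}+O(b_n^2),
\]
where the last term is absent if $h\in\cL_1$. The first term is $-(\psi-\psi_0)\{\cI+o_p(1)+O(|\psi-\psi_0|)\}$.

For the second term, let $t(C)=\mathrm{TV}(\hat\pi,\pi)$. Antisymmetry gives $\int\hat e_\psi\,d\hat\pi=0$, so $|E(\hat e_\psi|C)|\leq Bt(C)$. Also,
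\[
|\hat\alpha_\psi-\alpha|\leq B\{|\psi-\psi_0|+t(C)+E(|\hat H_{\psi_0}-H_{\psi_0}|\mid C)\}.
\]
The second term is therefore at most $Ba_n(|\psi-\psi_0|+a_n+b_n)$ in absolute value. Using (\ref{rate}) and (\ref{A1}), we obtain, uniformly on $\Theta$,
\begin{equation}\label{A3}
\begin{split}
\hat\Psi(\psi)={}&P_n(e\xi)-(\psi-\psi_0)\{\cI+o_p(1)+O(|\psi-\psi_0|)\}\\
&+O_p(n^{-1/2})|\psi-\psi_0|^{1/2}+o_p(n^{-1/2}).
\end{split}
\end{equation}
Thus, with probability tending to one, $\hat\Psi$ changes sign in any fixed neighbourhood of $\psi_0$. Pointwise convergence and the Lipschitz bound show that $\hat Q$ converges uniformly to the continuous function (\ref{Q}), whose only zero in $\Theta$ is $\psi_0$. The selected zero $\hat\psi$ is therefore consistent, and substituting it into (\ref{A3}) proves (\ref{eff}).

\subsection*{The Efficiency Bound}

Along a smooth submodel of (\ref{smm}) with score $S$, the derivative of $H_{\psi_0}(W)$ is $E(\xi S|W)$. Differentiate (\ref{smm}), multiply by $e$, and take expectations. Since $E(e|C)=0$, the derivative of the parameter is $E(e\xi S)/\cI$. Thus $e\xi/\cI$ is a gradient, and it remains to show that $e\xi$ is a score.

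Multiply the conditional law of $(X,Y)$ given $W$ by $1+\beta\xi$, and let $H(\psi,\beta;W)$ be the resulting value of $H_\psi(W)$. At $(\psi_0,0)$ its partial derivatives are $-D$ and $E(\xi^2|W)=\sigma^2$. They are continuous near that point, uniformly in $W$, because $\xi$ is bounded. Also, $\sigma^2=1/w$ is bounded away from zero. By the implicit function theorem,
\[
H(\psi_0+t,\beta_t;W)=\alpha(C)-t\bar D(C)
\]
has a solution $\beta_t(W)=te(W)+o(t)$, uniformly in $W$. The densities $1+\beta_t(W)\xi$ define a submodel of (\ref{smm}) with parameter $\psi_0+t$ and score $e\xi$. Hence $e\xi/\cI$ is the efficient influence function, and its variance is $1/\cI$. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andrews, I. (2019). On the structure of IV estimands. \emph{J. Econometrics} \textbf{211} 294--307.
\item Angrist, J. D. (2001). Estimation of limited dependent variable models with dummy endogenous regressors. \emph{J. Bus. Econom. Statist.} \textbf{19} 2--16.
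\item Angrist, J. D., Graddy, K. and Imbens, G. W. (2000). The interpretation of instrumental variables estimators in simultaneous equations models with an application to the demand for fish. \emph{Rev. Econ. Stud.} \textbf{67} 499--527.
\item Angrist, J. D. and Imbens, G. W. (1995). Two-stage least squares estimation of average causal effects in models with variable treatment intensity. \emph{J. Amer. Statist. Assoc.} \textbf{90} 431--442.
\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} \textbf{34} 305--334.
\item Chen, J., Chen, D. L. and Lewis, G. (2020). Mostly harmless machine learning: Learning optimal instruments in linear IV models. arXiv:2011.06158.
\item Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} \textbf{21} C1--C68.
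\item Chow, C. P. and Kasahara, H. (2026). When is GMM actually LATE? Weighting matrices and causal interpretation in overidentified IV. arXiv:2604.07131.
\item Clarke, P. S., Palmer, T. M. and Windmeijer, F. (2015). Estimating structural mean models with multiple instrumental variables using the generalised method of moments. \emph{Statist. Sci.} \textbf{30} 96--117.
\item Clarke, P. S. and Windmeijer, F. (2010). Identification of causal effects on binary outcomes using structural mean models. \emph{Biostatistics} \textbf{11} 756--770.
\item D\"umbgen, L., Kolesnyk, P. and Wilke, R. A. (2017). Bi-log-concave distribution functions. \emph{J. Statist. Plann. Inference} \textbf{184} 1--17.
\item Gail, M. H., Wieand, S. and Piantadosi, S. (1984). Biased estimates of treatment effect in randomized experiments with nonlinear regressions and omitted covariates. \emph{Biometrika} \textbf{71} 431--444.
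\item Hern\'an, M. A. and Robins, J. M. (2006). Instruments for causal inference: An epidemiologist's dream? \emph{Epidemiology} \textbf{17} 360--372.
\item Imbens, G. W. and Angrist, J. D. (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} \textbf{62} 467--475.
\item Mogstad, M., Torgovitsky, A. and Walters, C. R. (2021). The causal interpretation of two-stage least squares with multiple instrumental variables. \emph{Amer. Econ. Rev.} \textbf{111} 3663--3698.
\item Neuhaus, J. M. and Jewell, N. P. (1993). A geometric approach to assess bias due to omitted covariates in generalized linear models. \emph{Biometrika} \textbf{80} 807--815.
\item Palmer, T. M., Vitt, N. and Sanderson, E. (2026). One-sample Mendelian randomization and instrumental variable analyses in R and Stata: The OneSampleMR and ivonesamplemr packages. arXiv:2611.02887.
\item Robins, J. M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. \emph{Comm. Statist. Theory Methods} \textbf{23} 2379--2412.
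\item Robins, J. M. and Rotnitzky, A. (2004). Estimation of treatment effects in randomised trials with non-compliance and a dichotomous outcome using structural mean models. \emph{Biometrika} \textbf{91} 763--783.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press.
\item Vansteelandt, S., Bowden, J., Babanezhad, M. and Goetghebeur, E. (2011). On instrumental variables estimation of causal odds ratios. \emph{Statist. Sci.} \textbf{26} 403--422.
\item Vansteelandt, S. and Goetghebeur, E. (2003). Causal inference with generalized structural mean models. \emph{J. R. Stat. Soc. Ser. B} \textbf{65} 817--835.
\end{list}

\end{document}
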